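\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Gr}{\mathsf{G}}
\newcommand{\Mb}{\overline{M}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wind}{wind}

\begin{document}
\title{\bf The range of the total curvature of complete spacelike stationary surfaces in the 4-dimensional Lorentz space}
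\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

We study complete spacelike stationary surfaces of finite total curvature in $\R^4_1$, with no assumption on the Gauss maps at the ends. Each end has a complex multiplicity, which enters a Jorge-Meeks formula, and the quartic Hopf differential extends meromorphically. We determine exactly which multiplicities and Hopf differentials occur. It follows that on every finitely punctured compact Riemann surface $M$, the pairs $(\int K,\int K^\perp)$ of non-flat examples fill precisely the half-plane $\int K\le-2\pi|\chi(M)|$. So the total curvature is not quantized in general, although it is when each end is a multigraph over a spacelike plane. We also show that $\int|K|<\infty$ does not imply $\int|K^\perp|<\infty$. These results settle two problems of Liu, Ma, Wang and Wang and disprove a conjecture of Ma and Wang.

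\medskip
{\bf MSC(2020): 53A10, 53C42, 30E10}

\tableofcontents

\section{Introduction}

A spacelike surface in the Lorentz space $\R^4_1$ is called \emph{stationary} if its mean curvature vector vanishes. Minimal surfaces in $\R^3$ are examples. When these are complete and have finite total curvature, their Weierstrass data are meromorphic at the ends \cite{Oss}, and the total curvature is a multiple of $4\pi$ given by the Jorge-Meeks formula \cite{JM}.

The corresponding theory in $\R^4_1$ was developed by Liu, Ma, Wang and Wang \cite{LMWW}. Let $K$ and $K^\perp$ be the Gaussian and the normal curvature. Following \cite{LMWW}, we say that $\x:M\to\R^4_1$ has \emph{finite total curvature} if
\[
\int_M|-K+\ii K^\perp|\,\dd M<\infty .
\]
If $\x$ is also complete, Huber's theorem \cite{Hub1} gives $M=\Mb\setminus\{p_1,\dots,p_r\}$ conformally, where $\Mb$ is a compact Riemann surface of some genus $g$. The Gauss maps may now have essential singularities at the $p_j$. The main theorem of \cite{LMWW} concerns the \emph{algebraic} surfaces, whose Weierstrass data are meromorphic on $\Mb$.

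\medskip\noindent
{\bf Theorem} (\cite[Sections 4, 5]{LMWW}):~
For a complete non-flat algebraic stationary surface of finite total curvature, the ends have positive integer multiplicities $\widetilde d_j$, and
\[
\int_MK\,\dd M=2\pi\Big(2-2g-r-\sum_j\widetilde d_j\Big)\in\{-4\pi,-8\pi,\dots\},\qquad \int_MK^\perp\dd M=0.
\]

The non-algebraic examples in \cite{LMWW} have quantized total curvature as well. Problem~1 of that paper asks for an index of an essential singularity, hopefully a topological one, and for a Gauss-Bonnet formula containing it. Problem~3 asks whether $\int|K|<\infty$ implies finite total curvature, and suggests that $\int K^\perp$ should then vanish. Later Ma and Wang \cite{MW} classified the algebraic surfaces with $\int K=-4\pi$ and conjectured that there are no non-algebraic ones.

We remove the algebraic hypothesis altogether. The object that still extends to the ends is the holomorphic \emph{quartic Hopf differential} $Q=\langle\x_{zz},\x_{zz}\rangle\dd z^4$. Each end has a multiplicity $d_j$ (Definition~\ref{def-mult}), which equals $\widetilde d_j$ in the algebraic case but is a complex number in general.

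\begin{main}\label{thmA}
Let $\x:M=\Mb\setminus\{p_1,\dots,p_r\}\to\R^4_1$ be a complete non-flat stationary surface of finite total curvature. Then
\begin{equation}\label{eq-GB}
\int_M(-K+\ii K^\perp)\,\dd M=2\pi\Big(2g-2+r+\sum_{j=1}^rd_j\Big),
\end{equation}
$Q$ is meromorphic on $\Mb$, and
\begin{equation}\label{eq-adm}
\re d_j\ge0,\qquad \ord_{p_j}Q\ge-4-2\re d_j\qquad(1\le j\le r).
\end{equation}
Conversely, let $M$ be any compact Riemann surface with $r\ge1$ points removed. Let $Q\not\equiv0$ be a meromorphic quartic differential on $\Mb$ without poles in $M$, and let $d_1,\dots,d_r\in\C$ satisfy \eqref{eq-adm}. Then there is a complete conformal stationary immersion of $M$ with finite total curvature, Hopf differential $Q$ and multiplicities $d_j$.
\end{main}

Once $d_j$ is defined, \eqref{eq-GB} is Stokes' theorem. The substance lies in \eqref{eq-adm} and in the converse. Together they give the whole range of the total curvature.

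\begin{main}\label{thmB}
Fix a compact Riemann surface with $r\ge1$ points removed, denoted $M$. Consider all its complete non-flat conformal stationary immersions of finite total curvature.

(1) If $M\not\cong\C$, the multiplicities which occur are exactly the $(d_1,\dots,d_r)\in\C^r$ with all $\re d_j\ge0$. If $M\cong\C$, they are exactly the $d_1\in\C$ with $\re d_1\ge2$.

(2) The pairs $\big(\int_MK\,\dd M,\int_MK^\perp\dd M\big)$ which occur form exactly the set
\[
\big(-\infty,\,-2\pi|\chi(M)|\,\big]\times\R .
\]
\end{main}

Hence no integer-valued index can solve Problem~1 of \cite{LMWW} in general, $\int K^\perp$ need not vanish, and the conjecture in \cite{MW} is false (Example~\ref{exa-4pi}). The following result explains why this was not seen in the earlier examples. Call an end a \emph{multigraph end} if its orthogonal projection to some spacelike plane is an immersion near the puncture. All algebraic ends of finite total curvature are of this kind, and so are the ends of the non-algebraic examples in \cite[Section 3]{LMWW}.

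\begin{main}\label{thmC}
In the situation of Theorem~\ref{thmA}, the multiplicity of a multigraph end is a positive integer. If all ends are multigraph ends, over possibly different planes, then $\int_MK^\perp\dd M=0$ and $\int_MK\,\dd M=-4\pi k$ for an integer $k\ge\max\{1,\,g+r-1\}$.
\end{main}

Finally, Problem~3 of \cite{LMWW} has a negative answer on every conformal type. If only $K$ is integrable, Cohn-Vossen's inequality is the only restriction on its integral.

\begin{main}\label{thmD}
For every $M$ as in Theorem~\ref{thmB} and every real $c\le2\pi\chi(M)$, there is a complete conformal stationary immersion of $M$ with
\[
\int_M|K|\,\dd M<\infty,\qquad\int_MK\,\dd M=c,\qquad\int_M|K^\perp|\,\dd M=\infty .
\]
\end{main}

The existence results rest on one observation. The Gauss and Ricci equations combine into
\[
\Delta V=4\bar q\,\e^{2\ii\im f}\e^{-2V},\qquad Q=q\,\dd z^4,
\]
where $\e^{\re V}|\dd z|$ is the metric and $f$ is a holomorphic function at our disposal. The modulus of the coefficient does not depend on $f$, while Runge's theorem allows its phase to be prescribed almost arbitrarily outside a set of small area. By letting the phase oscillate we keep $V$ close to a given function. The same $f$ is used along a system of loops to close the periods.

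Section~2 sets up the equations. The multiplicity is introduced in Section~3, and Section~4 contains the Gauss-Bonnet formula and Theorem~\ref{thmC}. The construction is carried out in Section~5 and applied in Section~6.

\medskip
We close this introduction with some related work. The local curvature identities are due to Al\'ias and Palmer \cite{AP} and to \cite{LMWW}. The earlier results known to us on finite total curvature without the algebraic hypothesis are rigidity theorems for special classes: entire graphs over a spacelike plane (Ma, Wang and Yang \cite{MWY}), and surfaces whose Gauss image lies in the graph of a rational function (Ou, Cheng and Yang \cite{OCY}). The extension of $Q$ is analogous to a result of Bryant \cite{Bry} on surfaces of mean curvature one in hyperbolic space. The use of Runge's theorem to build complete minimal surfaces goes back to Jorge and Xavier \cite{JX}. Fixing the periods on a skeleton before approximating is a standard device in the work of Alarc\'on, Forstneri\v c and L\'opez \cite{AFL}, and replacing an average by a fast oscillation is the basic idea of convex integration \cite{Gro}.

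\section{Weierstrass representation and the frame equations}

We identify $\R^4_1$ with the Hermitian $2\times2$ matrices by
\[
\x=\begin{pmatrix}x_4-x_3&x_1+\ii x_2\\x_1-\ii x_2&x_4+x_3\end{pmatrix},\qquad
\langle\x,\x\rangle=x_1^2+x_2^2+x_3^2-x_4^2=-\det\x .
\]
The group $SL(2,\C)$ acts by $G\cdot\x=G\x G^*$. Let $\mathcal P=SL(2,\C)\ltimes\R^4_1$ be the 10-dimensional group with product $(G,\x)(G',\x')=(GG',\x+G\cdot\x')$.

Every open Riemann surface $M$ admits a holomorphic immersion $z:M\to\C$ \cite{GN}. We fix one and use it as a local coordinate everywhere. We write $\Delta=4\partial_z\partial_{\bar z}$, and $\dd\sigma$ for the area element of $|\dd z|^2$.

Let $\x:M\to\R^4_1$ be a conformal stationary immersion. Then $\x_z$ is a holomorphic matrix of rank one. Holomorphic line bundles on $M$ are trivial, so $\x_z=ab^{\mathsf T}$ with holomorphic column vectors $a,b:M\to\C^2\setminus\{0\}$. The Gauss maps and the height differential of \cite{LMWW} are $\phi=a_1/a_2$, $\psi=b_1/b_2$ and $\dd h=\frac12a_2b_2\,\dd z$. Put
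\[
E=(a,\bar b),\qquad F=\det E=a_2\bar b_2(\phi-\bar\psi),\qquad
\Theta=\begin{pmatrix}0&\dd z\\\dd\bar z&0\end{pmatrix}.
\]
Then $\dd\x=E\Theta E^*$, so $\dd s^2=|F|^2|\dd z|^2$ and $F$ has no zeros. Let $V=\log F$. It may be multivalued, but $u=\re V$ and $\dd V$ are single-valued. With the holomorphic functions $A=\det(a,a_z)$ and $B=\det(b,b_z)$, direct computation gives
\begin{equation}\label{eq-Liouville}
\Delta V=4A\bar B\,\e^{-2V},\qquad q:=\langle\x_{zz},\x_{zz}\rangle=AB .
\end{equation}
The differential $Q=q\,\dd z^4$ is independent of the coordinate, since $\langle\x_z,\x_z\rangle=\langle\x_z,\x_{zz}\rangle=0$. The curvature formula of \cite[Section 2]{LMWW}, whose sign convention for $K^\perp$ we adopt, reads
\begin{equation}\label{eq-curv}
(-K+\ii K^\perp)\,\dd M=\Delta V\,\dd\sigma .
\end{equation}
In particular
\begin{equation}\label{eq-abs}
|-K+\ii K^\perp|\,\dd M=4|q|\e^{-2u}\dd\sigma .
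\end{equation}

\begin{remark}
The surface is flat if and only if $Q\equiv0$, that is, $\phi$ or $\psi$ is constant. Indeed, suppose $K\equiv0$ near a point where $q\ne0$. Then $\Delta V$ is purely imaginary and nonzero, so $\arg A-\arg B-2\im V$ is constant. Thus $\im V$ is harmonic, a contradiction.
\end{remark}

Conversely, given holomorphic functions $A,B$ and a function $V$ on $M$, consider the left-invariant system for a $\mathcal P$-valued map $(G,\x)$:
\begin{equation}\label{eq-frame}
\dd G=G\begin{pmatrix}\kappa&-\bar B\e^{-V}\dd\bar z\\A\e^{-V}\dd z&-\kappa\end{pmatrix},\qquad
\dd\x=\e^{\re V}G\Theta G^*,
\end{equation}
where $\kappa=\frac12(V_z\dd z-V_{\bar z}\dd\bar z)$. Along a loop this is an ordinary differential equation. Its \emph{period} is the final value of the solution starting at the identity.

\begin{lemma}\label{lem-frame}
Suppose $V$ is smooth, $\Delta V=4A\bar B\e^{-2V}$, and the periods of \eqref{eq-frame} along a set of generators of $\pi_1(M)$ are the identity. Then there is a conformal stationary immersion $\x:M\to\R^4_1$ with $F=\e^V$ and $Q=AB\,\dd z^4$.
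\end{lemma}
\begin{proof}
Let $\Omega$ be the matrix in \eqref{eq-frame}. The off-diagonal entries of $\dd\Omega+\Omega\wedge\Omega$ vanish because $A,B$ are holomorphic. The diagonal entries are $\pm(V_{z\bar z}-A\bar B\e^{-2V})\dd z\wedge\dd\bar z=0$. So $G$ exists on the universal cover. The matrix $E=\e^{V/2}G$ satisfies
\[
\det E=\e^V,\qquad E^{-1}\dd E=\begin{pmatrix}V_z\dd z&-\bar B\e^{-V}\dd\bar z\\A\e^{-V}\dd z&V_{\bar z}\dd\bar z\end{pmatrix}.
\]
Hence $E=(a,\bar b)$ with $a,b$ holomorphic, $\det(a,a_z)=A$ and $\det(b,b_z)=B$. The form $\e^{\re V}G\Theta G^*=E\Theta E^*$ is the sum of $ab^{\mathsf T}\dd z$ and its adjoint. It is therefore closed, and its primitive $\x$ is a stationary immersion. By the period condition $(G,\x)$ descends to $M$.
\end{proof}

\noindent\textbf{Convention:} All surfaces are connected and oriented. In Sections~3 and~4, $\x:M=\Mb\setminus\{p_1,\dots,p_r\}\to\R^4_1$ is a complete non-flat stationary surface of finite total curvature.

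\section{The multiplicity of an end}

Let $\zeta$ be a holomorphic coordinate on $\Mb$ centred at $p_j$. Put $w=-\log\zeta=T+\ii\theta$, so that the end is a half-cylinder $T\ge T_0$. For a function $\varphi$ on it write
\[
[\varphi](T)=\frac1{2\pi}\int_0^{2\pi}\varphi(T+\ii\theta)\,\dd\theta .
\]
If $\varphi$ has no zeros, $\wind_j\varphi$ denotes its winding number along a counterclockwise circle $|\zeta|=\text{const}$. If it is also holomorphic, then
\begin{equation}\label{eq-wind}
[\partial_T\log\varphi]=[\partial_T\log\bar\varphi]=-\wind_j\varphi .
\end{equation}
Set
\[
W=\log\Big(F\frac{\dd z}{\dd w}\Big),\qquad U=\re W,\qquad \dd s=\e^U|\dd w| .
\]
The derivatives of $W$ are single-valued, so $\frac{\dd}{\dd T}[W_T]=[W_{TT}+W_{\theta\theta}]$. This is integrable in $T$ by \eqref{eq-curv}. Hence the following limit exists.

\begin{definition}\label{def-mult}
The \emph{multiplicity} of the end $p_j$ is $d_j=\lim_{T\to\infty}[W_T]\in\C$.
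\end{definition}

Inserting $F=a_2\bar b_2(\phi-\bar\psi)$ gives an expression in the Weierstrass data:
\begin{equation}\label{eq-dW}
d_j=-1-\lim_{\epsilon\to0}\frac1{2\pi\ii}\oint_{|\zeta|=\epsilon}\left(\frac{\dd\phi+\dd\bar\psi}{\phi-\bar\psi}+\dd\log\frac{\dd h}{\dd\zeta}\right),
\end{equation}
where the circles avoid the zeros of $\dd h$. So $d_j$ depends neither on $z$ nor on the splitting $\x_z=ab^{\mathsf T}$. It is independent of $\zeta$ by Stokes' theorem, since the curvature integral over a shrinking neighbourhood of the end tends to zero. It is invariant under $SL(2,\C)$ because $F$ is.

\begin{remark}\label{rem-alg}
Suppose $\phi,\psi$ are meromorphic at $p_j$. By \cite[Section 4]{LMWW} the end is then either \emph{regular}, meaning $\phi(p_j)\ne\overline{\psi(p_j)}$, or \emph{good singular}, meaning that $\phi,\bar\psi$ take a common value with different multiplicities $m\ne n$. Normalize $\phi,\psi$ to be finite at $p_j$. The first summand under the integral in \eqref{eq-dW} then contributes $0$ or $\min\{m,n\}$ respectively, which is the absolute index of \cite{LMWW}. At an algebraic end the second summand gives minus the order of the pole of $\x_z\dd z$. Thus $d_j=\widetilde d_j$ there.
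\end{remark}

We use two classical facts about a smooth complete metric $\e^{2\tilde u}|\dd Z|^2$ on $\C$ whose curvature measure $\omega_K=-\Delta\tilde u\,\dd\sigma$ has finite total variation. First, $\omega_K(\C)\le2\pi$ (Cohn-Vossen \cite{CV}). Second, the metric is \emph{normal} (Huber \cite{Hub2}; see also \cite{Finn,HT}), which means that
\begin{equation}\label{eq-normal}
\tilde u(Z)=-\frac1{2\pi}\int_\C\log\Big|1-\frac ZY\Big|\,\dd\omega_K(Y)+\text{const}.
\end{equation}

\begin{lemma}\label{lem-growth}
(1) We have $\re d_j\ge0$ and $[|U|]=O(T)$.

(2) A holomorphic function $\varphi$ on the end with $\liminf_{T\to\infty}[\log^+|\varphi|]/T<\infty$ is meromorphic at $p_j$.
\end{lemma}
\begin{proof}
(1) Put $Z=\e^w$ and extend $\tilde u=U-T$ smoothly from large $|Z|$ to $\C$. The resulting metric is complete, with total curvature $2\pi(1-\re d_j)$. So $\re d_j\ge0$. The mean of $\log|1-Z/Y|$ over $|Z|=R$ is nonnegative. Therefore the mean of its absolute value is at most
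\[
2\log(1+R/|Y|)\le2\log(1+R)+2\log^+(1/|Y|).
\]
Now \eqref{eq-normal} gives $[|U|]=O(T)$.

(2) The function $\log^+|\varphi|$ is subharmonic. Its mean is thus convex in $T$, and hence is $O(T)$. The mean value inequality on discs of radius one in the $w$-plane gives $\log^+|\varphi|=O(T)$. So $|\varphi|\le|\zeta|^{-C}$ for some $C$.
\end{proof}

The next statement is the part of Osserman's theorem which survives in $\R^4_1$.

\begin{proposition}\label{prop-Q}
$Q$ is meromorphic at $p_j$, and $\ord_{p_j}Q\ge-4-2\re d_j$.
\end{proposition}
\begin{proof}
Write $Q=\hat q\,\dd w^4$. By \eqref{eq-abs}, $[|\hat q|\e^{-2U}]$ is integrable in $T$, so it is bounded along a sequence $T_k\to\infty$. Since
\[
\log^+|\hat q|\le|\hat q|\e^{-2U}+2|U|,
\]
Lemma~\ref{lem-growth} shows that $\hat q$ is meromorphic. Let $n=\ord_{p_j}Q$, so that $|\hat q|\asymp\e^{-(n+4)T}$. By Jensen's inequality,
\[
[\e^{-2U}]\ge\e^{-2[U]}=\e^{-(2\re d_j+o(1))T}.
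\]
Integrability now forces $n+4+2\re d_j\ge0$.
\end{proof}

\section{Gauss-Bonnet type formulas}

\begin{theorem}[the Jorge-Meeks formula with complex multiplicities]\label{thm-GB}
Formula \eqref{eq-GB} holds.
\end{theorem}
\begin{proof}
Since $\dd z$ has no zeros on $M$, the Poincar\'e-Hopf theorem gives $\sum_j\wind_j(\dd z/\dd\zeta)=2g-2$. Equivalently,
\begin{equation}\label{eq-PH}
\sum_j\wind_j(\dd z/\dd w)=2g-2+r .
\end{equation}
By \eqref{eq-wind}, $[V_T]=[W_T]+\wind_j(\dd z/\dd w)$ on the $j$-th end. By \eqref{eq-curv} and Stokes' theorem, the left side of \eqref{eq-GB} is the sum over the ends of $2\pi\lim[V_T]$.
\end{proof}

Together with Lemma~\ref{lem-growth} and Proposition~\ref{prop-Q}, this proves the direct part of Theorem~\ref{thmA}.

\begin{corollary}[the Chern-Osserman type inequality]\label{cor-CO}
The number $N$ of zeros of $Q$ in $M$, counted with multiplicity, is finite, and
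\[
-\int_MK\,\dd M\ge\max\{-2\pi\chi(M),\ 2\pi\chi(M)+\pi N\}\ge2\pi|\chi(M)| .
\]
\end{corollary}
\begin{proof}
By \eqref{eq-GB}, $-\int_MK\,\dd M=2\pi(-\chi(M)+\sum\re d_j)\ge-2\pi\chi(M)$. The divisor of $Q$ has degree $8g-8$, so \eqref{eq-adm} gives
\[
N\le8g-8+4r+2\sum\re d_j=-2\chi(M)-\frac1\pi\int_MK\,\dd M .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $p_j$ be a multigraph end. After applying an element of $SL(2,\C)$, the plane is the $(x_1,x_2)$-plane and the projection preserves orientation. We have
\begin{equation}\label{eq-proj}
\dd(x_1+\ii x_2)=a_1b_2\,\dd z+\overline{a_2b_1\,\dd z},
\end{equation}
so $|a_2b_1|<|a_1b_2|$ near $p_j$. The bounded holomorphic function $\lambda=a_2b_1/(a_1b_2)$ extends to $p_j$, and $|\lambda(p_j)|<1$ by the maximum principle. Consequently
\begin{equation}\label{eq-Ffact}
F=a_1\bar b_2\,\e^{\beta},\qquad\beta=\log\Big(1-\frac{a_2\bar b_1}{a_1\bar b_2}\Big),
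\end{equation}
where $\beta$ is single-valued and bounded near $p_j$.

Put $\varphi=a_1b_2\,\dd z/\dd w$. By \eqref{eq-wind}, $[W_T]=-\wind_j\varphi+[\beta]'$. Thus the derivative of the bounded function $[\beta]$ has a limit, which must be zero. So $d_j=-\wind_j\varphi$ is an integer. Since $|\varphi|\asymp\e^U$, Lemma~\ref{lem-growth} shows that $\varphi$ is meromorphic, with a pole of order $d_j\ge0$. If $d_j=0$, then $\varphi\,\dd w$ has a simple pole with residue $c\ne0$. The period of \eqref{eq-proj} around $p_j$ is then $2\pi\ii\big(c-\overline{\lambda(p_j)c}\big)\ne0$, which is absurd. Hence $d_j\ge1$.

Now let all ends be multigraph ends. By \eqref{eq-Ffact},
\[
\wind_j(F\,\dd z/\dd w)=\wind_j\varphi-2\wind_jb_2\equiv d_j\pmod2 .
\]
The left side is unaffected by the Lorentz transformation used at $p_j$. As $F$ has no zeros on $M$, we have $\sum_j\wind_jF=0$. So \eqref{eq-PH} gives $\sum d_j\equiv r\pmod 2$, and the right side of \eqref{eq-GB} is $4\pi k$ with an integer $k\ge g+r-1$. If $g+r-1=0$, then $\chi(M)=1$ and $k\ge1$ by Corollary~\ref{cor-CO}.
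\end{proof}

\begin{remark}
By \eqref{eq-proj}, an end is a multigraph end whenever $\psi/\phi$ tends to $0$ or $\infty$. At a regular end this is achieved by normalizing $\phi(p_j)=\infty$, $\psi(p_j)=0$, and at a good singular end by $\phi(p_j)=\psi(p_j)=0$. The non-algebraic examples of \cite[Section 3]{LMWW} have $\psi/\phi=-z^{-2k}$. So Theorem~\ref{thmC} covers all these surfaces. It also shows that if $d_j$ is not a positive integer, then $\phi$ or $\psi$ has an essential singularity at $p_j$.
\end{remark}

\section{A method to construct new examples}

In this section $M=\Mb\setminus\{p_1,\dots,p_r\}$ is arbitrary with $r\ge1$. We fix a norm $\|\cdot\|$ on the Banach space $C^1(\Mb)$ of complex-valued $C^1$ functions, with $\|v\|\ge\sup|v|$. Our aim is the following theorem.

\begin{theorem}\label{thm-approx}
Let $q\not\equiv0$ be a holomorphic function on $M$, and let $V_0:M\to\C$ be smooth with
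\begin{equation}\label{eq-hyp}
|\Delta V_0|\le2|q|\,\e^{-2\re V_0}.
\end{equation}
For every $\epsilon>0$ there is a conformal stationary immersion $\x:M\to\R^4_1$ with $Q=q\,\dd z^4$ and $F=\e^{V_0+v}$, where $v$ is smooth on $M$, extends to $C^1(\Mb)$, and satisfies
\[
\|v\|\le\epsilon,\qquad\int_M|\Delta\re v|\,\dd\sigma\le\epsilon .
\]
\end{theorem}

We shall apply Lemma~\ref{lem-frame} with $A=\e^f$ and $B=q\e^{-f}$. Two lemmas are needed in order to choose the holomorphic function $f$.

\subsection{Closing the period along a loop}

Fix a diffeomorphism $\Lambda$ from a neighbourhood of the identity in $\mathcal P$ onto $\R^{10}$, sending the identity to $0$. Let $k_0,\alpha,\beta,\nu:[0,1]\to\C$ be continuous, with $\alpha,\beta,\nu$ nowhere zero. For a bounded measurable $f:[0,1]\to\C$ consider the system
\begin{equation}\label{eq-ode}
\dot G=G\begin{pmatrix}k_0&\beta\e^{-\bar f}\\\alpha\e^f&-k_0\end{pmatrix},\qquad
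\dot\x=G\begin{pmatrix}0&\nu\\\bar\nu&0\end{pmatrix}G^* .
\end{equation}
Let $P(f)\in\mathcal P$ be the value at time $1$ of the solution starting at the identity. By Gronwall's inequality it depends continuously on the coefficients in $L^1$.

\begin{lemma}\label{lem-close}
There are $\delta>0$ and a continuous family $f_t\in C[0,1]$, parametrized by $t\in\R^{10}$ with $|t|\le\delta$, such that $f_t(0)=f_t(1)=0$ and $|\Lambda(P(f_t))-t|<\delta/2$.
\end{lemma}
\begin{proof}
We first allow the frame to jump, and then imitate the jumps by large values of $|\re f|$.

Divide $[0,1]$ at the points $\tau_k=k/N$. Let $(G_k,y_k)$ be the value at $\tau_k$ of the solution with $f=0$ which starts at the identity at $\tau_{k-1}$. As $N\to\infty$, we have $Ny_k=\left(\begin{smallmatrix}0&\nu\\\bar\nu&0\end{smallmatrix}\right)(\tau_k)+o(1)$ uniformly in $k$. Fix $N$ so large that the $y_k$ are spacelike and the length of each is less than the sum of the other lengths. Then a spacelike plane contains a closed polygon with these side lengths which does not lie on a line.

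The group $SL(2,\C)$ is transitive on the spacelike vectors of a given length. So there are $H_k^0$ with $\sum H^0_k\cdot y_k=0$ such that the vectors $H_k^0\cdot y_k$ are not all parallel. At this point the differential of $(H_1,\dots,H_N)\mapsto\sum H_k\cdot y_k$ has image $\sum(H^0_k\cdot y_k)^\perp=\R^4_1$. For $J_0,\dots,J_N\in SL(2,\C)$ put
\[
\Pi(J)=J_0\,(G_1,y_1)\,J_1\cdots(G_N,y_N)\,J_N=\Big(H_{N+1},\ \sum_{k=1}^NH_k\cdot y_k\Big),
\]
where $H_1=J_0$ and $H_{k+1}=H_kG_kJ_k$. The map $(J_k)\mapsto(H_k)$ is a diffeomorphism. Hence $\Pi$ attains the identity at a point where it is a submersion. For small $\delta$ we obtain smooth $J_k(t)$, $|t|\le\delta$, with $\Lambda(\Pi(J(t)))=t$.

Let $L_+(c)=\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$ and $L_-(c)=\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$. A matrix $J\in SL(2,\C)$ with $J_{12}\ne0$ factors as
\[
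J=L_-\Big(\frac{J_{22}-1}{J_{12}}\Big)\,L_+(J_{12})\,L_-\Big(\frac{J_{11}-1}{J_{12}}\Big).
\]
If $J_{12}=0$, this formula applies to $JL_+(-1)$. Moreover $L_\pm(c)=L_\pm(c+C)L_\pm(-C)$ for any large constant $C$. So, after decreasing $\delta$, each $J_k(t)$ is a fixed finite product of matrices $L_\pm(c(t))$ with $c(t)$ continuous and nowhere zero. Each $c(t)$ has a continuous logarithm on the ball $|t|\le\delta$.

To the factors of $J_k(t)$ assign, in order, consecutive intervals of length $h$ next to $\tau_k$. On such an interval let $f_t$ be a constant, continuous in $t$, with
\[
\alpha(\tau_k)\e^{f_t}=\frac{c(t)}h\ \text{ for a factor }L_-,\qquad
\beta(\tau_k)\e^{-\bar f_t}=\frac{c(t)}h\ \text{ for a factor }L_+ .
\]
Elsewhere let $f_t=0$. Rescale such an interval to length one. As $h\to0$, one off-diagonal coefficient in the equation for $G$ tends to $c(t)$, and all other coefficients of \eqref{eq-ode} tend to zero. Therefore $P(f_t)\to\Pi(J(t))$ uniformly in $t$.

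Fix $h$ small. Multiply $f_t$ by a continuous function with values in $[0,1]$, independent of $t$, which vanishes at $0$, at $1$ and at the ends of the intervals, and equals $1$ outside a set of small measure. This makes $f_t$ continuous and changes the coefficients arbitrarily little in $L^1$.
\end{proof}

\subsection{Holomorphic approximation in measure}

A compact set $S\subset M$ has \emph{no holes} if no component of $M\setminus S$ is relatively compact in $M$. Bishop's form of Mergelyan's theorem \cite{Bis} states that on such a set, every continuous function which is holomorphic in the interior is a uniform limit of holomorphic functions on $M$.

Choose simple regular arcs $\gamma_1,\dots,\gamma_\ell:[0,1]\to M$, $\ell=2g+r-1$, which are loops at a common base point, meet only there, and avoid the zeros of $q$. We choose them so that their union $\Gamma$ cuts $\Mb$ into $r$ discs, each containing one $p_j$. (For $M=\C$ let $\Gamma$ be a point.) Then $\Gamma$ has no holes and the $\gamma_i$ generate $\pi_1(M)$. Let $M_0=\Gamma\subset M_1\subset M_2\subset\cdots$ be an exhaustion of $M$, where for $n\ge1$ the set $M_n$ is the complement in $\Mb$ of small open discs about the $p_j$. Put $D_n=M_n\setminus M_{n-1}$. We give $\mathcal O(M)$ the topology of locally uniform convergence.

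\begin{lemma}\label{lem-Runge}
Let $X$ be a compact metric space. Let $\xi\mapsto f^0_\xi\in C(\Gamma)$ and $\xi\mapsto\varphi_\xi\in L^1_{\rm loc}(M,\R)$ be continuous on $X$, and let $\eta_1\ge\eta_2\ge\cdots$ be positive. Then there is a continuous map $\xi\mapsto f_\xi\in\mathcal O(M)$ such that for all $\xi$ and $n$,
\[
|f_\xi-f^0_\xi|\le\eta_1\ \text{ on }\Gamma,\qquad
\sigma\{p\in D_n:|\im f_\xi-\varphi_\xi|>\eta_n\}\le\eta_n .
\]
\end{lemma}
\begin{proof}
We construct inductively continuous maps $\xi\mapsto f^n_\xi\in\mathcal O(M)$, $n\ge1$, such that, with $\eta=2^{-n}\eta_n$,
\[
|f^n_\xi-f^{n-1}_\xi|\le\eta\ \text{ on }M_{n-1},\qquad
\sigma\{p\in D_n:|\im f^n_\xi-\varphi_\xi|>\eta\}\le\eta .
\]
The limit $f_\xi=\lim f^n_\xi$ then has the required properties.

Choose a partition of unity $\chi_1,\dots,\chi_N$ on $X$ and points $\xi_i\in X$ such that, for all $\xi$,
\[
\sup_{M_{n-1}}\Big|f^{n-1}_\xi-\sum\chi_i(\xi)f^{n-1}_{\xi_i}\Big|\le\frac\eta2,\qquad
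\Big\|\varphi_\xi-\sum\chi_i(\xi)\varphi_{\xi_i}\Big\|_{L^1(D_n)}\le\frac{\eta^2}4 .
\]
The second difference exceeds $\eta/2$ only on a set of area at most $\eta/2$.

Fix $i$. By Luzin's theorem and Vitali's covering theorem, there are finitely many disjoint closed discs in $M\setminus M_{n-1}$, each carrying a real constant, with the following property. Outside a set of area $\eta/(2N)$, every point of $D_n$ lies in one of the discs, and $\varphi_{\xi_i}$ at that point is within $\eta/4$ of the constant. The union of $M_{n-1}$ with these discs has no holes. So there is $h_i\in\mathcal O(M)$ which is within $\eta/4$ of $f^{n-1}_{\xi_i}$ on $M_{n-1}$, and within $\eta/4$ of $\ii$ times the constant on each disc. Take $f^n_\xi=\sum\chi_i(\xi)h_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-approx}}

Put $m=4|q|\e^{-2\re V_0}$, so that $|\Delta V_0|\le m/2$. We may decrease $\epsilon$, and we assume $\epsilon\le1/10$.

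Fix a smooth area form $\omega$ of total mass one on $\Mb$. For $R\in L^4(D_n)$, extended by zero, let $\Gr R$ be the solution $v$ on $\Mb$ of
\[
\Delta v\,\dd\sigma=R\,\dd\sigma-\Big(\int R\,\dd\sigma\Big)\omega,\qquad\int v\,\omega=0 .
\]
Here $\Delta v\,\dd\sigma=\dd{*}\dd v$ is defined on all of $\Mb$. The operator $\Gr:L^4(D_n)\to C^1(\Mb)$ is compact, because it factors through $W^{2,4}(\Mb)$.

\medskip\noindent
{\bf Step 1: the periods.}
Let $P_i(f,V)$ be the period of \eqref{eq-frame} along $\gamma_i$ for $A=\e^f$ and $B=q\e^{-f}$. It is defined for any $f\in C(\Gamma)$ and any $C^1$ function $V$. For $V=V_0$ the system has the form \eqref{eq-ode}, with
\[
\alpha=\e^{-V_0}\dot z,\qquad\beta=-\bar q\,\e^{-V_0}\dot{\bar z},\qquad\nu=\e^{\re V_0}\dot z .
\]
Lemma~\ref{lem-close} gives a radius $\delta_i$ and a family of functions on each loop. They vanish at the base point, so they combine to a continuous family $f^0_t\in C(\Gamma)$, where $t=(t_1,\dots,t_\ell)$ lies in $\mathcal B=\prod\{|t_i|\le\delta_i\}$. By continuous dependence we may decrease $\epsilon$ so that, for all $t\in\mathcal B$ and all $i$,
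\begin{equation}\label{eq-per}
|\Lambda(P_i(f,V_0+v))-t_i|\le\delta_i\quad\text{whenever }\ \sup_\Gamma|f-f^0_t|\le\epsilon,\ \ \|v\|\le\epsilon .
\end{equation}
If $M=\C$, the parameter $t$ is absent and $f^0=0$.

\medskip\noindent
{\bf Step 2: a compact convex set.}
Choose a smooth $\mu\ge0$ with compact support in $D_1\setminus\{q=0\}$ and $\int\mu\,\dd\sigma=1$. Choose $\eta>0$ with
\[
\eta\le\epsilon/2,\qquad\eta\mu\le m/8,\qquad\eta\|\Gr\mu\|\le\epsilon/4 .
\]
Let
\[
Y_n=\{\Gr R:\ R\in L^4(D_n),\ |R|\le2m,\ \|\Gr R\|\le2^{-n}\epsilon\}.
\]
The functions $R$ allowed here form a closed, bounded, convex subset of $L^4(D_n)$, which is weakly compact. So $Y_n$ is compact and convex. Hence $Y=\{\sum v_n:v_n\in Y_n\}$ is a compact convex subset of the $\epsilon$-ball of $C^1(\Mb)$. Put
\[
X=Y\times\{s\in\C:|s|\le\eta\}\times\mathcal B .
\]
For $\xi=(v,s,t)\in X$ define
\[
m_\xi=m\,\e^{-2\re v},\qquad\rho_\xi=\Delta V_0+s\mu .
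\]
Then $\frac45m\le m_\xi\le\frac54m$ and $|\rho_\xi|\le\frac58m$. In particular $|\rho_\xi|<m_\xi$ wherever $q\ne0$.

\medskip\noindent
{\bf Step 3: an oscillating phase.}
Partition $D_n$ into finitely many measurable cells of positive area, independent of $\xi$. On a cell $C$ put
\[
\vartheta_\xi=\begin{cases}\ \ \arccos(\re\rho_\xi/m_\xi)&\text{where }\re z<c,\\-\arccos(\re\rho_\xi/m_\xi)&\text{where }\re z\ge c,\end{cases}
\]
with a real number $c$ to be chosen. Then $m_\xi\cos\vartheta_\xi=\re\rho_\xi$ and $m_\xi|\sin\vartheta_\xi|>|\im\rho_\xi|$ almost everywhere. As $c$ increases, the integral $\int_C(m_\xi\sin\vartheta_\xi-\im\rho_\xi)\,\dd\sigma$ passes continuously and monotonically from a negative to a positive value. Choose $c$ so that it vanishes. This determines $\vartheta_\xi$ uniquely almost everywhere on $C$.

The map $\xi\mapsto\vartheta_\xi\in L^1(C)$ is continuous. Indeed, if $\xi_k\to\xi$, the numbers $c_k$ are bounded, each of their limit points is a valid choice for $\xi$, and uniqueness applies.

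The function
\[
R^0_\xi=m_\xi\e^{\ii\vartheta_\xi}-\rho_\xi
\]
is purely imaginary, is bounded by $2m$, and has integral zero over every cell. Any sequence of functions with the last two properties, for partitions whose mesh tends to zero, converges weakly to zero in $L^4(D_n)$. Since $\Gr$ is compact, we can fix the partition of each $D_n$ so fine that
\[
\|\Gr(1_{D_n}R^0_\xi)\|\le2^{-n-1}\eta\qquad\text{for all }\xi\in X .
\]

\medskip\noindent
{\bf Step 4: making the phase harmonic.}
Take $\arg q$ with values in $[0,2\pi)$. Apply Lemma~\ref{lem-Runge} to $f^0_t$ and
\[
\varphi_\xi=\tfrac12(\vartheta_\xi+\arg q)+\im(V_0+v),
\]
with $\eta_1\le\epsilon$. With the resulting $f_\xi\in\mathcal O(M)$ put
\[
R_\xi=4\bar q\,\e^{f_\xi-\bar f_\xi}\e^{-2(V_0+v)}-\rho_\xi
=m_\xi\,\e^{\ii\vartheta_\xi+2\ii(\im f_\xi-\varphi_\xi)}-\rho_\xi .
\]
On $D_n$ we have $|R_\xi-R^0_\xi|\le2m_\xi$ everywhere, and $|R_\xi-R^0_\xi|\le2\eta_nm_\xi$ outside a set of area $\eta_n$. So $R_\xi-R_\xi^0$ is as small as we wish in $L^4(D_n)$, uniformly in $\xi$. We choose the $\eta_n$ so small that, for all $n$ and $\xi$,
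\begin{equation}\label{eq-est}
\|\Gr(1_{D_n}R_\xi)\|,\quad\Big|\int_{D_n}R_\xi\,\dd\sigma\Big|,\quad\int_{D_n}|\re R_\xi|\,\dd\sigma\quad\le\ 2^{-n}\eta .
\end{equation}

\medskip\noindent
{\bf Step 5: a fixed point.}
Define a map $\xi=(v,s,t)\mapsto(v',s',t')$ by
\begin{gather*}
v'=\sum_n\Gr\big(1_{D_n}(R_\xi+s\mu)\big),\qquad s'=-\sum_n\int_{D_n}R_\xi\,\dd\sigma,\\
t_i'=t_i-\Lambda\big(P_i(f_\xi,V_0+v)\big).
\end{gather*}
We have $|R_\xi+s\mu|\le m_\xi+|\Delta V_0|\le2m$. By \eqref{eq-est} and the choice of $\eta$, the $n$-th term of $v'$ has norm at most $2^{-n}\epsilon$, so it lies in $Y_n$. Also $|s'|\le\eta$ by \eqref{eq-est}, and $|t'_i|\le\delta_i$ by \eqref{eq-per}. Thus $X$ is mapped to itself. Every term is continuous in $\xi$ and the series converge uniformly. By Schauder's theorem there is a fixed point $\xi=(v,s,t)$.

At this point $s+\sum\int_{D_n}R_\xi\,\dd\sigma=0$, so the multiples of $\omega$ in $\Delta v\,\dd\sigma$ cancel. Hence $\Delta v=R_\xi+s\mu$ on $M$ in the sense of distributions. For $V=V_0+v$, $A=\e^{f_\xi}$ and $B=q\e^{-f_\xi}$ this says
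\[
\Delta V=\rho_\xi+R_\xi=4A\bar B\,\e^{-2V}.
\]
By elliptic regularity $V$ is smooth. The equations $t'_i=t_i$ say that all periods are the identity. Lemma~\ref{lem-frame} now gives the immersion. Finally $\int_M|\Delta\re v|\,\dd\sigma\le2\eta\le\epsilon$ by \eqref{eq-est}. \qed

\section{Surfaces with prescribed total curvature}

\begin{proof}[Proof of the converse in Theorem~\ref{thmA}]
Write $Q=q\,\dd z^4$ and $n_j=\ord_{p_j}Q$. Put $e_j=1$ if $n_j+4+2\re d_j=0$, and $e_j=0$ otherwise. Choose a smooth $V_0:M\to\C$ which is constant near each of the finitely many zeros of $q$ in $M$, and which near $p_j$ is
\begin{equation}\label{eq-V0}
V_0=d_jT+e_j\log T-\log|\dd z/\dd w| .
\end{equation}
Near $p_j$ we then have
\begin{equation}\label{eq-dens}
\begin{aligned}
\Delta V_0\,\dd\sigma&=-e_jT^{-2}\,\dd T\dd\theta,\\
|q|\e^{-2\re V_0}\dd\sigma&\asymp\e^{-(n_j+4+2\re d_j)T}\,T^{-2e_j}\,\dd T\dd\theta .
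\end{aligned}
\end{equation}
So $|\Delta V_0|\le C|q|\e^{-2\re V_0}$ on $M$ for some constant $C$. Subtracting a large real constant from $V_0$ gives \eqref{eq-hyp}. Let $\x$ be the immersion provided by Theorem~\ref{thm-approx}.

Since $v$ is bounded, $\dd s\asymp\e^{T\re d_j}T^{e_j}|\dd w|$ at $p_j$. This is complete because $\re d_j\ge0$. The total curvature is finite by \eqref{eq-abs} and \eqref{eq-dens}. At $p_j$,
\[
W=d_jT+e_j\log T+v+\ii\arg(\dd z/\dd w)+\text{const}.
\]
Here $[\partial_T\arg(\dd z/\dd w)]=0$ by \eqref{eq-wind}, and $v_T=O(\e^{-T})$ because $v\in C^1(\Mb)$. So $[W_T]\to d_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
If $M\not\cong\C$, then $g+r-1\ge1$. So there is a nonzero meromorphic 1-form on $\Mb$ with at most simple poles at the $p_j$ and no other poles. Its fourth power $Q$ satisfies \eqref{eq-adm} whenever all $\re d_j\ge0$.

If $M=\C$, any $Q$ as in Theorem~\ref{thmA} is a polynomial times $\dd z^4$, so $\ord_\infty Q\le-8$. Thus \eqref{eq-adm} forces $\re d_1\ge2$, and in that case $Q=\dd z^4$ satisfies it.

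This proves (1). By \eqref{eq-GB}, $\int_M(-K+\ii K^\perp)\dd M=2\pi(-\chi(M)+\sum d_j)$, and (2) follows.
\end{proof}

\begin{example}[Least total curvature]
Take $M=\C$ and $d_1=2$. We get a complete stationary plane with $\int K\,\dd M=-2\pi$, half the value for the Enneper surface. No non-flat plane of finite total curvature does better. Take $M=\C\setminus\{0\}$ and $d_1=d_2=0$. We get a complete non-flat annulus of finite total curvature with $\int K\,\dd M=\int K^\perp\dd M=0$.
\end{example}

\begin{example}[Non-algebraic surfaces with $\int K\,\dd M=-4\pi$]\label{exa-4pi}
Take $M=\C\setminus\{0\}$ and $(d_1,d_2)=(\frac12,\frac32)$. Then $\int K\,\dd M=-4\pi$ and $\int K^\perp\dd M=0$. The surface is not algebraic, since its multiplicities are not integers. This disproves the conjecture in \cite{MW}. By Theorem~\ref{thmB} the value $-4\pi$ occurs on $M$ if and only if $\chi(M)\ge-2$. In particular it occurs on every once-punctured torus, whereas the algebraic examples have genus zero \cite{MW}.
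\end{example}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Choose real numbers $d_j\ge0$ with $2\pi(\chi(M)-\sum d_j)=c$. By the Riemann-Roch theorem there is a meromorphic quartic differential $Q$ whose only pole is $p_1$, with $\ord_{p_1}Q\le-4-2d_1$. Choose $V_0$ as in \eqref{eq-V0}, now with all $e_j=0$, and constant near the zeros of $q$. Then $\Delta V_0$ has compact support away from these zeros. So \eqref{eq-hyp} holds after subtracting a constant, and Theorem~\ref{thm-approx} gives an immersion, which is complete as before. We have
\[
\int_M|K|\,\dd M\le\int_M|\Delta V_0|\,\dd\sigma+\epsilon<\infty .
\]
Since $[U_T]\to d_j$ at each end, the proof of Theorem~\ref{thm-GB}, applied to real parts, gives $\int_MK\,\dd M=c$. By \eqref{eq-abs} and \eqref{eq-dens}, the density of $|-K+\ii K^\perp|\,\dd M$ with respect to $\dd T\dd\theta$ is bounded away from zero near $p_1$. Hence $\int_M|K^\perp|\,\dd M=\infty$.
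\end{proof}

\begin{example}[An almost flat plane]
Apply Theorem~\ref{thm-approx} with $M=\C$, $q=1$ and $V_0=0$. The resulting surface has
\[
\e^{-\epsilon}|\dd z|\le\dd s\le\e^\epsilon|\dd z|,\qquad\int_\C|K|\,\dd M\le\epsilon,
\]
and yet $|-K+\ii K^\perp|\ge4\e^{-4\epsilon}$ at every point.
\end{example}

\section{Open problems}

Our construction controls the metric and the curvature, but gives no information about the position of the surface in $\R^4_1$. We therefore leave the following question open.

\begin{problem}
Which multiplicities occur for proper immersions, or for embeddings?
\end{problem}

The surfaces come from a fixed point theorem, and the growth of the function $f$ is not controlled either.

\begin{problem}
Which multiplicities occur when the Gauss maps have finite order at the ends? Are there explicit Weierstrass data with a non-integer multiplicity?
\end{problem}

\end{document}
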